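\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{rem}{Remark}
\newtheorem*{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\bd}{\partial}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{Foliation cones in finite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fibrations of a hyperbolic $3$--manifold, and the depth one foliations of a sutured one, correspond to the rational rays in a finite system of polyhedral cones. These cones usually leave open gaps in the cohomology. Agol showed that any one class can be moved into a cone by a small perturbation in a finite cover. We prove the corresponding theorem for lines. After a small translation in a finite cover, a rational line passes directly from cone to cone, leaving their interiors only at finitely many wall crossings. Thus every rational class of a finite volume hyperbolic $3$--manifold virtually lies in a plane on which all faces of the Thurston norm are fibered, and any two fibrations are virtually joined by a chain of adjacent fibered cones. In the closed case, each step of the chain reverses finitely many closed orbits of the pseudo-Anosov flow.
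\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Thurston~\cite{Th}, the fibered classes of a compact $3$--manifold fill the interiors of finitely many convex, rational, polyhedral cones in its first cohomology. Cantwell and Conlon~\cite{CC,CC2} proved the same for depth one foliations of a sutured manifold. We speak of \emph{foliation cones} in both cases, and call a class \emph{foliated} if it lies in the interior of one. Homology and cohomology have real coefficients unless others are shown.

In the small examples computed in~\cite{CC}, the cones fit together along common walls. In general they are separated by open sets of nonfoliated classes, and there may be no cones at all. Agol's virtual fibering criterion~\cite{A1}, combined with the theorems of Agol and Wise~\cite{A2,W}, shows that every class of a hyperbolic $3$--manifold lifts to the closure of a foliation cone in some finite cover. Other proofs and extensions are due to Friedl and Kitayama~\cite{FK} and to Kielak~\cite{K2}. These results treat finitely many classes at a time, and do not say whether the gaps between cones can be closed. The difficulty is that a perturbation which moves a given gap into a cone also breaks up the neighboring walls, and new gaps appear between the fragments. Whether some finite cover has no gaps at all, so that every top dimensional face of its Thurston ball is fibered, is a question raised in~\cite{AFW}.

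We will show that all the gaps along a line can be closed at once. A compact, connected, oriented, sutured manifold $(M,\gamma)$ will be called \emph{hyperbolic} if it is taut, its interior has a complete hyperbolic metric, $\pi_1(M)$ is nonabelian and no component of $R(\gamma)$ is a torus. This includes all orientable hyperbolic $3$--manifolds of finite volume, with $R(\gamma)=\emptyset$. A \emph{wall point} is a class lying in the relative interior of a codimension one face of each of two foliation cones.

\begin{theorem}\label{main}
Let $(M,\gamma)$ be a hyperbolic sutured manifold and let $\nu\in H^1(M;\Q)$ be nonzero. There is a finite cover $p\colon N\to M$ with the following property. For every $u\in H^1(M)$, there are rational classes $w\in H^1(N)$, arbitrarily near $p^*u$, such that every class on the line $w+\R\,p^*\nu$ is foliated, with the exception of finitely many wall points.
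\end{theorem}

\begin{rem}
Agol's theorem is the analogous statement for a point in place of a line. We do not settle the question of~\cite{AFW}, which concerns all of $H^1(N)$. Our argument does not extend to affine families of dimension two, for a reason explained in Section~\ref{ex}.
\end{rem}

Like Agol, we climb a tower of abelian covers and decompose along each new cohomology class. His proof terminates because the pieces lift homeomorphically, so that their complexity can only fall. The pieces belonging to a wall are unwrapped by the tower instead, and their complexity grows. We control them by an integer, the \emph{width}, which is unchanged by this unwrapping. If the width fails to drop, then averaging over the deck group shows that the decomposition can be performed before unwrapping, where the usual complexity applies.

The width is read from the $L^2$--torsion polytope of Friedl and L\"uck~\cite{FL}. We use Kielak's results on this polytope~\cite{K1}, the decomposition formula of Duan~\cite{D} and the invariance of guts proved by Agol and Zhang~\cite{AZ}. The duality between foliation cones and a polytope goes back to Altman~\cite{Al}, who used Juh\'asz's sutured Floer polytope~\cite{J}. For recent work relating cones and guts to pseudo-Anosov flows in a fixed manifold, see~\cite{HT,Hu}.

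\section{Fibered manifolds}

We first draw some consequences. From now on, a cohomology class and its lifts to finite covers have the same name.

\begin{cor}\label{plane}
Let $M$ be an orientable hyperbolic $3$--manifold of finite volume and let $\nu\in H^1(M;\Q)$ be nonzero. In some finite cover, $\nu$ lies in a rational plane $V$ such that every edge of the polygon cut from the Thurston ball by $V$ lies in a fibered face.
\end{cor}

\begin{proof}
Pass to a cover with $b_1\ge2$ and apply Theorem~\ref{main} with $u$ independent of $\nu$. Let $V$ be spanned by $w$ and $\nu$. Every class in $V\smallsetminus\R\nu$ is a nonzero multiple of a class in $w+\R\nu$, and nonzero multiples of fibered classes are fibered. Thus the nonfibered classes of $V$ lie on finitely many lines.
\end{proof}

If $b_1(M)=1$, as for a knot exterior, this plane contains all of $H^1(M)$.

\begin{cor}\label{chain}
Let $u_0$ and $u_1$ be the classes of two fibrations, or of two depth one foliations, of a hyperbolic sutured manifold. In some finite cover there are foliation cones $C_0,\dots,C_r$, with $u_0$ interior to $C_0$ and $u_1$ interior to $C_r$, such that consecutive cones meet in codimension one.
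\end{cor}

\begin{proof}
We may assume that $\nu=u_1-u_0$ is nonzero. Choose $w$ so near $u_0$ that $w$ and $w+\nu$ lie in the open cones containing $u_0$ and $u_1$. The segment between them passes through the required cones.
\end{proof}

In a closed hyperbolic manifold, each fibered cone has a pseudo-Anosov suspension flow, and it is dual to the cone generated by the closed orbits of that flow~\cite{Fr}. Suppose that two fibered cones share a wall point $z$. We say that their flows differ by a \emph{flip} if each has only finitely many closed orbits on which $z$ vanishes, and the two sets of orbits agree, up to free homotopy and taking powers, with opposite orientations.

\begin{theorem}\label{flips}
If $M$ is closed, then $N$ and $w$ in Theorem~\ref{main} can be chosen so that the flows on the two sides of each wall point of the line differ by a flip.
\end{theorem}

This is proved in Section~\ref{walls}. Together with the proof of Corollary~\ref{chain}, it shows that two pseudo-Anosov suspension flows live on commensurable closed manifolds if and only if they have finite covers that are joined by a finite sequence of flips.

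\section{The torsion polytope}

Our terminology for sutured manifolds is that of~\cite{G1}. Finite covers of taut sutured manifolds are taut. Every nonzero integral class on a taut sutured manifold is dual to a surface that gives a taut decomposition, and the resulting components are $\pi_1$--injective~\cite{G1,G2}. We also need the complexity of Gabai~\cite[Section~4]{G1} and Scharlemann~\cite[Section~4]{S}, in the following form.

\begin{prop}\label{complexity}
Connected, taut, sutured manifolds have a complexity $c$ with values in a well ordered set. If $Y$ is a nonproduct component obtained from $X$ by a taut decomposition along a homologically nontrivial surface, possibly followed by decompositions along product disks and annuli, then $c(Y)<c(X)$.
\end{prop}

In this section, $X$ is a connected, taut, sutured manifold. We assume either that $R_+$ and $R_-$ are both nonempty, or that both are empty and the interior of $X$ is hyperbolic of finite volume. Put $\pi=\pi_1(X)$, and let $C$ be the cellular chain complex of $(X,R_-)$ with coefficients in $\Z\pi$.

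The ring $\Z\pi$ embeds in Linnell's skew field $D$, which contains the corresponding skew field of each subgroup. The complex $C$ is acyclic over $D$~\cite{FL,He}. It therefore has a torsion $\tau(X)$ in the abelianization of $D^\times$, defined up to $\pm\pi$. A class $v\in H^1(X)$ determines a homomorphism $\deg_v\colon D^\times\to\R$, whose value on an element of $\Z\pi$ is the maximum of $v$ on its support. The \emph{Novikov ring} of $v$ consists of the formal integral sums of elements of $\pi$ that have only finitely many terms of degree above any given number. We call $v$ \emph{acyclic} if $C$ is acyclic over this ring.

A class \emph{exposes} the face of a polytope on which it is maximal. Polytopes are considered up to translation, and their sums are Minkowski sums.

\begin{prop}\label{polytope}
There is a lattice polytope $P(X)\subset H_1(X)$ whose support function is $v\mapsto\deg_v\tau(X)$. The acyclic classes are exactly those which expose certain vertices of $P(X)$, called the marked vertices.
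\end{prop}

If $R_\pm=\emptyset$, then $2P(X)$ is the dual Thurston ball~\cite{FL}, the acyclic classes are the fibered ones, and the second assertion is Thurston's theorem. Otherwise, $(X,R_-)$ has a handle decomposition with equally many $1$--handles and $2$--handles and no others. Then $C$ is given by a square matrix, and both assertions are Kielak's theorems on Dieudonn\'e determinants~\cite{K1}.

If $P(X)$ is a point, the proposition includes the class $0$. Indeed, the matrix is then invertible over the twisted Laurent polynomial ring associated to any nonzero integral class. If that class is acyclic, the inverse has finite support and so has entries in $\Z\pi$.

A \emph{horizontal surface} is a surface bounded by the cores of the annular sutures which separates $R_-$ from $R_+$ and gives a taut decomposition. Part~(a) of the next lemma is Duan's formula~\cite{D}. We include the argument, since the other parts use it.

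\begin{lemma}\label{decomp}
Let $X\leadsto X'$ be a taut decomposition along a surface $S$ dual to $v\ne0$. Suppose that $v$ is nonzero on each subgroup of $\pi$ isomorphic to $\Z^2$.
\begin{enumerate}
\item[(a)] The face of $P(X)$ exposed by $v$ is the sum of the images of the polytopes of the components of $X'$.
\item[(b)] If $u\in H^1(X)$ is acyclic on each component of $X'$, then $v+\varepsilon u$ is acyclic for all small $\varepsilon>0$.
\item[(c)] If $v$ is acyclic, then $X'$ is a product and $v$ is foliated.
\end{enumerate}
Statements {\rm(a)} and {\rm(b)} hold with $v=0$ for decompositions along horizontal surfaces, product disks and incompressible product annuli.
\end{lemma}

\begin{proof}
The group of a component of $X'$ contains no $\Z^2$. Hence $R(X')$ contains no torus, and each component has both $R_+$ and $R_-$ nonempty.

Make $S$ a subcomplex. Its lifts cut the universal cover into regions. Give these integer levels, increasing by one across each lift of $S$, so that $g\in\pi$ raises levels by $v(g)$. A cell has the level of its region, the cells of $S$ being counted with the region on their negative side. Then $\bd=\bd_0+\bd_1$, where $\bd_0$ preserves levels and $\bd_1$ lowers them by one. The complex $C_0=(C,\bd_0)$ is induced from the relative chain complexes of the components of $X'$. In what follows, degrees of matrix entries are measured relative to the levels of the basis cells.

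Since $C_0$ is acyclic over $D$, its torsion is an alternating product of determinants of invertible submatrices $B_0$ of $\bd_0$. The corresponding submatrices $B_0+B_1$ of $\bd$ compute $\tau(X)$, and the $v$--leading term of $\det(B_0+B_1)$ is $\det B_0$. Passing to the leading term replaces a polytope by the face exposed by $v$. This proves~(a).

For (b), truncate a Novikov chain contraction of $C_0$. This gives a level preserving map $\delta$ over $\Z\pi$ with $\bd_0\delta+\delta\bd_0=1+E$, where $E$ has negative $u$--degree. Then
\[
\bd\delta+\delta\bd=1+E+(\bd_1\delta+\delta\bd_1).
\]
For small $\varepsilon$, everything on the right except $1$ has negative $(v+\varepsilon u)$--degree. The right side is thus invertible over the Novikov ring of $v+\varepsilon u$, and (b) follows.

For (c), let $\widehat C$ be the Novikov complex and $\widehat C_j$ the subcomplex of levels at most $j$. The homology of $C_0$ is concentrated in degree one, because each component of $X'$ is described by a square matrix that is invertible over $D$. It follows that $H_0(\widehat C_{j-1})=0$ and $H_2(\widehat C/\widehat C_j)=0$. Thus $H_1(\widehat C_j)$ injects into $H_1(\widehat C)=0$ and surjects onto $H_1(\widehat C_j/\widehat C_{j-1})$. So $C_0$ is acyclic. Each component of $X'$ is then homotopy equivalent to its $R_-$ and, being irreducible, is a product. Spinning $S$ along $R(X)$ gives a depth one foliation in the class $v$, or a fibration if $R(X)$ is empty~\cite{G1,CC}.

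Finally, a horizontal surface exhibits $C$ as an extension of the complexes of its two sides. A product disk or annulus collapses onto its intersection with $R_-$, so cutting along it changes $C$ only by a simple homotopy equivalence.
\end{proof}

\begin{lemma}\label{cover}
If $p\colon\wt X\to X$ is a connected cover of degree $d$, then $p_*P(\wt X)=dP(X)$.
\end{lemma}

\begin{proof}
Let $v$ be as in Lemma~\ref{decomp}. The proof of~(a) shows that $\deg_v\tau(X)$ is the alternating sum of the levels of the basis cells. The decomposition lifts to a taut decomposition of $\wt X$, and a basis for $\wt X$ is obtained by applying $d$ coset representatives to a basis for $X$. Since $\chi(X,R_-)=0$, the alternating sum is multiplied by $d$. In all the manifolds to which we apply the lemma, the rays through such classes $v$ are dense, there being finitely many conjugacy classes of maximal rank two abelian subgroups, all peripheral.
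\end{proof}

\section{Reducing the sutured manifold}

Let $N$ be a finite cover of $M$. A \emph{piece} in $N$ is a connected, $\pi_1$--injective submanifold $X$ with a taut sutured structure, such that $R_+$ and $R_-$ are nonempty and $\pi_1(X)$ contains no $\Z^2$.

\begin{defn}
A piece is \emph{reduced} if it is not a product and one of the following holds.
\begin{enumerate}
\item It is a solid torus.
\item It contains no essential product disk or annulus, and each of its horizontal surfaces has a product on one side.
\end{enumerate}
\end{defn}

To \emph{reduce} a piece, cut along essential product disks and annuli, and along horizontal surfaces that have a product on neither side. Products are discarded, and reduced components are left alone. By Haken finiteness this ends in a finite family of reduced pieces, as in the construction of guts in~\cite{AZ}. The family is empty only if the original piece is a product. If a horizontal surface was used, the family has at least two members.

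\begin{lemma}\label{double}
If a reduced piece $Y$ is not a solid torus, its double $DY$ along $R(Y)$ is hyperbolic of finite volume. In particular, no finite cover of $Y$ contains an essential product disk or annulus.
\end{lemma}

\begin{proof}
We must check that $Y$, with its sutures as parabolic locus, is acylindrical. Essential product disks and annuli are excluded by hypothesis. An end of an annulus that lies in a suture can be pushed to either side. So it remains to consider an incompressible annulus $A$ that has both ends in $R_+$, say, and is not parallel into $R_+$.

Let $V$ be a regular neighborhood of $A$, enlarged by the solid torus bounded by $A$ and an annulus of $R_+$ if there is one. Push $R_+$ across $V$. The resulting surface is homologous to $R_+$, has the same Euler characteristic and has no sphere, disk or torus components. It is therefore horizontal. The side containing $V$ is the union of $V$ and a product, and is not itself a product. Hence the other side is a product, and $Y$ is the union of $V$ and a product. The product annuli bounding $V$ must be inessential, which makes $Y$ a solid torus.
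\end{proof}

The next proposition is an analogue of Juh\'asz's theorem on the dimension of the sutured Floer polytope~\cite{J}. We deduce it from the following results of Agol and Zhang~\cite{AZ}, stated for a hyperbolic manifold of finite volume. The \emph{guts} of a primitive class $z$ are obtained by cutting along a maximal family of disjoint, nonparallel, norm minimizing surfaces dual to $z$, then cutting along product disks and annuli and discarding products. They are well defined up to isotopy. They are also constant along any open segment in an open cone of the Thurston norm, provided that the ends of the segment do not have opposite directions on any cusp.

\begin{prop}\label{full}
If $Y$ is reduced, then $P(Y)$ has nonempty interior in $H_1(Y)$.
\end{prop}

\begin{proof}
Suppose that $Y$ is a solid torus with $2k$ sutures, each winding $q\ge1$ times around it. Then $P(Y)$ is a segment of length $kq-1$, which is positive because $Y$ is not a product.

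Otherwise, let $v\in H^1(Y;\Z)$ be constant on $P(Y)$. Let $\psi\in H^1(DY)$ be its pullback under the folding map, and let $z$ be dual to $R_+$. Cutting $DY$ along $R(Y)$ gives $Y$ and a copy $Y^*$ with $R_\pm$ interchanged. By Poincar\'e duality, $P(Y^*)=-P(Y)$. Lemma~\ref{decomp} now shows that $\psi$ is constant on the face of $P(DY)$ exposed by $z$. Hence, for small $\varepsilon$, the classes $z\pm\varepsilon\psi$ lie in the same open Thurston cone as $z$.

The class $z$ is nonzero on every cusp and, since $Y$ is reduced, its guts are $Y\sqcup Y^*$. These are therefore also the guts of $z+\varepsilon\psi$ for small rational $\varepsilon$. A class vanishes on its own guts, so $v=0$.
\end{proof}

We need to follow a polytope through all finite covers at once. Let $X$ be a piece in $N$, or $N$ itself, and let $N'\to N$ be a finite cover. Define
\[
P_{N'}(X)=\sum_{\wt X} i_*P(\wt X)\subset H_1(N'),
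\]
the sum being over the components of the preimage of $X$. For a finite family $\YY$ of pieces, let $P_{N'}(\YY)$ be the sum of the polytopes of its members. A vertex of such a sum is \emph{marked} if a class exposing it is acyclic on all the components involved. By Proposition~\ref{polytope}, this does not depend on the class. The empty family has a marked point as its polytope.

Let $\Phi$ be a face of $P_N(X)$. By Lemma~\ref{cover}, the lifts of all the classes exposing $\Phi$ expose one and the same face $\Phi_{N'}$ of $P_{N'}(X)$.

\begin{defn}\label{rep}
A finite family $\YY$ of pieces in $X$ \emph{represents} $\Phi$ if, for every finite cover $N'$ of $N$, we have $\Phi_{N'}=P_{N'}(\YY)$ and every marked vertex of $P_{N'}(\YY)$ is marked in $P_{N'}(X)$.
\end{defn}

Apply Lemma~\ref{decomp} in each finite cover. It shows that $\Phi$ is represented by the result of a taut decomposition along \emph{any} integral class exposing it. If $X=N$, this class is required to be nonzero on each cusp. If the class vanishes on $X$, no decomposition is made. The lemma also shows that a family still represents $\Phi$ after its members are reduced.

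Representation is transitive. If $\YY$ represents $\Phi$, then the face of $\Phi_{N'}$ exposed by a class $u$ is represented by the union of any families representing the faces that $u$ exposes for the lifts of the members of $\YY$.

\section{The tower of covers}

Scale $\nu$ to be integral. By~\cite{A1,A2,W}, there is a finite cover $M_0$ of $M$ and a tower
\[
M_0\leftarrow M_1\leftarrow M_2\leftarrow\cdots
\]
of finite regular covers of $M_0$ such that $\bigcap_i\pi_1(M_i)=1$ and
\begin{equation}\label{rfrs}
\pi_1(M_{i+1})\supset\ker\bigl(\pi_1(M_i)\to H_1(M_i;\Q)\bigr).
\end{equation}
Cusp groups are virtual retracts, so we may assume that each cusp group of $M_0$ injects into $H_1(M_0;\Q)$. It is convenient to take $M_1=M_0$. For $i\ge1$, fix an ordered basis $e_{i,1},\dots,e_{i,b_i}$ of $H^1(M_i;\Z)$.

Let $i<n$. A face of a polytope in $H_1(M_n)$ is \emph{$(i,n)$--lexicographic} if it is obtained by passing successively to the faces exposed by
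\[
e_{j,k}+t_{j,k}\,\nu,\qquad i<j\le n,\quad 1\le k\le b_j,
\]
in dictionary order, for some real numbers $t_{j,k}$. The classes with $j=n$ are all constant on such a face. Hence it is either a vertex or an edge on which $\nu$ is not constant.

\begin{defn}
A family of pieces is \emph{elementary} if its members are reduced solid tori on which $\nu$ is nonzero. A piece $X\subset M_i$ is \emph{resolved} if, for all large $n$, every $(i,n)$--lexicographic face of $P_{M_n}(X)$ is represented by an elementary family.
\end{defn}

The \emph{length} of a polytope is the length of its image under $\nu$. Lengths add under Minkowski sum. By Proposition~\ref{full}, an elementary family representing a face of length zero is empty.

A reduced solid torus on which $\nu$ is nonzero is resolved. Indeed, its lifts are again such solid tori. The polytope of each is a segment, whose ends are represented by the empty family because a meridian disk decomposes the solid torus into a product.

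\begin{lemma}\label{step}
Let $X\subset M_i$ be a piece. Suppose that, for every component $X'$ of its preimage in $M_{i+1}$, each $(i,i+1)$--lexicographic face of $P_{M_{i+1}}(X')$ is represented by a family of resolved pieces. Then $X$ is resolved.
\end{lemma}

\begin{proof}
Only finitely many pieces occur, so a sufficiently large $n$ serves for all of them. An $(i,n)$--lexicographic face of $P_{M_n}(X)$ is a sum of $(i+1,n)$--lexicographic faces of these pieces, and representation is transitive.
\end{proof}

A piece $X\subset M_i$ is \emph{thin} if $\nu$ is injective on the image of $H_1(X;\Q)$ in $H_1(M_i;\Q)$. It is \emph{null} if this image is zero. By~\eqref{rfrs}, a null piece lifts homeomorphically to $M_{i+1}$. More generally, each lift of a thin piece is a cyclic cover of it, whose group contains the kernel of $\nu$ on $\pi_1(X)$.

The first assertion of the following lemma is Agol's argument~\cite{A1}.

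\begin{lemma}\label{null}
Every null piece is resolved. If a null piece $X\subset M_i$ is reduced, then $P_{M_j}(X)$ is not a point for some $j>i$.
\end{lemma}

\begin{proof}
Products are resolved, so suppose that $X$ is not a product. Then $\pi_1(X)\ne1$, and there is a first $j>i$ for which the lifts of $X$ to $M_j$ are not null. Since the covers are regular, this happens for all the lifts at once, and they are homeomorphic to $X$. If $X$ is reduced, Proposition~\ref{full} gives the second assertion.

For the first, use induction on $c(X)$. The class $\nu$ vanishes on each lift. Decomposing the lift along $e_{j,1},\dots,e_{j,b_j}$ in turn therefore represents its only $(j-1,j)$--lexicographic face. The resulting pieces are null. At least one of the classes is nonzero on the lift, so these pieces are products or have smaller complexity. They are thus resolved. Now apply Lemma~\ref{step} at the levels $j-1,\dots,i$.
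\end{proof}

Let $X$ be thin but not null. Write $a(X)$ for the positive generator of $\nu(\pi_1X)$ and $\ell(X)$ for the length of $P(X)$. The \emph{width} of $X$ is
\[
m(X)=\ell(X)/a(X).
\]
This is an integer, since $P(X)$ is a lattice polytope. It is positive if $X$ is reduced.

\begin{lemma}\label{width}
Let $X'$ be a component of the preimage in $M_{i+1}$ of a piece $X\subset M_i$. Let $Y$ belong to a family of reduced pieces representing an $(i,i+1)$--lexicographic face of $P_{M_{i+1}}(X')$. Then $Y$ is thin.

If $X$ is thin and $Y$ is not null, then $m(Y)\le m(X)$. Equality implies that $\ell(Y)$ is the full length of $P(X')$.
\end{lemma}

\begin{proof}
The image of $P(Y)$ is a summand of a point or of an edge on which $\nu$ is not constant. By Proposition~\ref{full}, $Y$ is thin.

Suppose that $X$ is thin, and let $d$ be the degree of $X'\to X$. Then $\nu(\pi_1X')$ is generated by $da(X)$, which must divide $a(Y)$. By Lemma~\ref{cover}, the length of $P(X')$ is $d\ell(X)$, and this is at least $\ell(Y)$.
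\end{proof}

\section{Finiteness of the decomposition}\label{finite}

We refer to the faces exposed by $\nu$ and $-\nu$ as the \emph{top} and \emph{bottom} of a polytope.

\begin{defn}
A thin piece $X\subset M_i$ is \emph{sharp} if the top and bottom of $P_N(X)$ are points for every finite cover $N$ of $M_i$.
\end{defn}

\begin{lemma}\label{sharp}
Let $X_j\subset M_j$, $j\ge i$, be thin, reduced pieces of the same positive width. Suppose that each $X_{j+1}$ arises from $X_j$ as $Y$ arises from $X$ in Lemma~\ref{width}. Then $X_j$ is sharp for all large $j$.
\end{lemma}

\begin{proof}
We treat the top; the bottom is similar. For a finite cover $N$ of $M_j$, let $F_j(N)$ be the face of $P_N(X_i)$ exposed successively by
\[
\nu,\ e_{i+1,1},\ \dots,\ e_{j,b_j}.
\]
We claim that the top of $P_N(X_j)$ is a Minkowski summand of $F_j(N)$. For $j=i$, the two are equal.

Assume the claim for $j$. Let $X'$ be the lift of $X_j$ and $\Phi$ the face of $P_{M_{j+1}}(X')$ from which $X_{j+1}$ arises. By Lemma~\ref{width}, $\Phi$ has full length, so it meets the top. On the top, $\nu$ is constant and the parameters $t_{j+1,k}$ have no effect. The upper end of $\Phi$ is therefore the face exposed successively by $\nu,e_{j+1,1},\dots,e_{j+1,b_{j+1}}$.

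Now let $N$ cover $M_{j+1}$. The polytope $P_N(X_{j+1})$ is a summand of $\Phi_N$, and $P_N(X')$ is a summand of $P_N(X_j)$. Hence the top of $P_N(X_{j+1})$ is a summand of the face of $P_N(X_j)$ exposed by that same sequence of classes. Exposing a face preserves summands, so the claim holds for $j+1$.

The top of $P_{M_i}(X_i)$ is a point, because $X_i$ is thin. By Proposition~\ref{full}, it is represented by null pieces, and these are resolved by Lemma~\ref{null}. For large $j$, the face $F_j(M_j)$ is thus represented by an elementary family. This face has length zero, so the family is empty. Therefore $F_j(N)$ is a point for every $N$, and so are its summands.
\end{proof}

The following is the main step of the proof.

\begin{theorem}\label{resolved}
Every thin, reduced piece is resolved.
\end{theorem}

\begin{proof}
Suppose not. Null pieces are resolved, so we can let $m$ be the least width of an unresolved, thin, reduced piece. By Lemmas~\ref{step} and~\ref{width}, any such piece of width $m$ gives rise to another one in the next cover. Lemma~\ref{sharp} then provides one that is sharp.

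Consider all pairs $(X,Z)$ with the following properties.
\begin{enumerate}
\item $X$ is an unresolved, sharp, reduced piece of width $m$ in some $M_i$.
\item $Z$ is a reduced piece in some $M_k$, $k\le i$, and $X$ is a component of its preimage.
\item $\pi_1(X)$ contains the kernel of $\nu$ on $\pi_1(Z)$.
\end{enumerate}
Such pairs exist, since we may take $Z=X$. Choose one for which $c(Z)$ is least.

By Lemma~\ref{step}, there is a lift $X'\subset M_{i+1}$ of $X$ and a lexicographic face $\Phi$ of $P=P_{M_{i+1}}(X')$ such that \emph{every} family representing $\Phi$ has an unresolved member. In a family of reduced pieces, this member has width $m$. Hence $\Phi$ has full length. The top and bottom of $P$ are vertices, because $X$ is sharp, and $\Phi$ must be the segment joining them.

The cover $X'\to Z$ is cyclic. Its deck group is induced by deck transformations of $M_{i+1}\to M_k$ that preserve $X'$. These fix $\nu$ and carry $P$ to a translate of itself. They consequently preserve its top, its bottom and the face $\Phi$. Choose an integral class exposing $\Phi$ and sum its images under these transformations. The sum $\xi$ still exposes $\Phi$. Being invariant, a multiple of $\xi|X'$ is the lift of a class $\bar\xi\in H^1(Z;\Z)$.

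If $\Phi\ne P$, then $\bar\xi\ne0$. In this case, decompose $Z$ tautly along $\bar\xi$ and reduce, obtaining a family $\ZZ$. If $\Phi=P$, set $\ZZ=\{Z\}$. In either case, the preimage of $\ZZ$ in $X'$ represents $\Phi$. Reduce this preimage to a family $\YY$. It has an unresolved member $Y$, of width $m$ and of full length.

We show that $Y$ is the only member. Any other member $Y_1$ has length zero, and so is null. For every finite cover $N$ of $M_{i+1}$, the polytope $P_N(Y_1)$ is then a summand of the top of $\Phi_N$. This top lies in the top of $P_N(X')$, which is a point. This contradicts Lemma~\ref{null}. The same inclusion of tops, and of bottoms, shows that $Y$ is sharp.

Each component of the preimage of $\ZZ$ contributes at least one member to $\YY$. By Lemma~\ref{double}, a component that is not already reduced can be reduced only by starting with a horizontal surface, and then it contributes at least two. It follows that $\ZZ$ has just one member $Z_1$, and that $Y$ is the entire preimage of $Z_1$ in $X'$. Thus $(Y,Z_1)$ has properties (1)--(3).

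If $\Phi\ne P$, then $Z_1$ was obtained from $Z$ by a homologically nontrivial decomposition followed by reduction. No horizontal surface was used in the reduction, since $\ZZ$ has one member. Proposition~\ref{complexity} gives $c(Z_1)<c(Z)$, contrary to the choice of $Z$.

Therefore $\Phi=P$ and $Y=X'$, and the argument can be repeated for the pair $(X',Z)$. We obtain lifts of $Z$ at every level of the tower whose groups all contain the kernel of $\nu$ on $\pi_1(Z)$. Since $\bigcap_j\pi_1(M_j)=1$, this kernel is trivial. So $Z$ and $X$ are solid tori on which $\nu$ is nonzero. But then $X$ is resolved, a contradiction.
\end{proof}

It remains to replace the lexicographic ordering by an actual line.

\begin{lemma}\label{epsilon}
Let $P$ be a polytope and let $v_0,\dots,v_r,\nu$ be linear functionals. For all small $\varepsilon>0$, every face exposed by a functional
\[
v_0+\varepsilon v_1+\dots+\varepsilon^rv_r+t\nu,\qquad t\in\R,
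\]
is obtained by exposing successively with $v_0+t_0\nu,\dots,v_r+t_r\nu$, for some $t_0,\dots,t_r$.
\end{lemma}

\begin{proof}
First we show that, for all sufficiently small $u$ and all $t$, the face exposed by $v_0+t\nu+u$ lies in a face exposed by some $v_0+t_0\nu$. Otherwise, one face $F$ violates this for a sequence $(t_k,u_k)$ with $u_k\to0$. If a subsequence of the $t_k$ converges, its limit is a suitable $t_0$. If $t_k\to+\infty$, then $F$ lies in the top of $P$, and indeed in the part of the top that is exposed by $v_0$. That part is the face exposed by $v_0+t_0\nu$ for large $t_0$. The case $t_k\to-\infty$ is similar.

Within the face exposed by $v_0+t_0\nu$, the given face is exposed by $u+(t-t_0)\nu$. Take $u=\varepsilon v_1+\dots+\varepsilon^rv_r$, divide by $\varepsilon$, and apply induction on $r$ to the finitely many faces of $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
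Every piece in $M_0$ is resolved. Indeed, its $(0,1)$--lexicographic faces are represented by reduced pieces, which are thin by Lemma~\ref{width}, and Theorem~\ref{resolved} and Lemma~\ref{step} apply.

Consider the faces of $P(M_0)$ that are exposed by some class which is nonzero on every cusp. Represent each of them by a family of pieces. Choose $n$ large enough for all of these finitely many resolved pieces, and set $N=M_n$.

The classes $w_0\in H^1(M_0)$ for which some class in $w_0+\R\nu$ vanishes on a cusp form a finite union of proper subspaces, since the cusp groups inject into homology. Choose a rational $w_0$ outside this union and as near $u$ as desired. List the classes $e_{j,k}$, $1\le j\le n$, in dictionary order as $v_1,\dots,v_r$, and put
\[
w=w_0+\varepsilon v_1+\dots+\varepsilon^rv_r
\]
for a small rational $\varepsilon>0$. The classes on $w+\R\nu$ are still nonzero on every cusp.

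By Lemma~\ref{epsilon} and transitivity, each class on this line exposes a face of $P(N)$ that is represented by an elementary family. This face is a vertex or an edge on which $\nu$ is not constant. Edges occur for only finitely many classes on the line. For a vertex, the family is empty, and so the vertex is marked.

By Lemma~\ref{decomp}(c), the rational classes which expose a marked vertex and are nonzero on the cusps are foliated. Since the foliation cones are rational polyhedra, the same is true of the real classes. Thus the line is foliated except possibly where it exposes an edge. Near such a point, the classes exposing the edge form a hyperplane transverse to the line, and all other classes expose one of its two marked endpoints. The point is therefore foliated or is a wall point.
\end{proof}

\section{The walls}\label{walls}

\begin{proof}[Proof of Theorem~\ref{flips}]
Let $N$ and $w$ be as just constructed, and let $z$ be a wall point on the line. The edge $\Phi$ exposed by $z$ is represented by solid tori, with cores $c_1,\dots,c_k$. Let $\varphi$ be the flow of one of the two adjacent fibered cones.

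Let $N'$ be a finite cover of $N$. By Fried's theorem~\cite{Fr}, the dual of the lifted fibered cone is generated by closed orbits of the lifted flow. Those orbits on which $z$ vanishes therefore span the linear space parallel to $\Phi_{N'}$. By Definition~\ref{rep}, this space is also spanned by the lifts of the $c_j$. Thus:
\begin{itemize}
\item[$(*)$] In every finite cover, the lifts of the closed orbits annihilated by $z$ and the lifts of the $c_j$ span the same subspace of first homology.
\end{itemize}

Call two loops \emph{commensurable} if they have freely homotopic nonzero powers. Suppose that an essential loop $g$ is commensurable with none of the essential loops $g_1,\dots,g_s$. The malnormal special quotient theorem~\cite{W,AGM} gives a virtually special quotient of $\pi_1(N)$ in which the $g_j$ have finite order and $g$ has infinite order. A subgroup of finite index in this quotient has a homomorphism to $\Z$ that is nonzero on a power of $g$. Pulling back, we obtain a finite cover of $N$ and a class that vanishes on all the lifts of the $g_j$, but not on all the lifts of $g$.

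It follows from this and $(*)$ that each closed orbit annihilated by $z$ is commensurable with some $c_j$. Distinct closed orbits of a pseudo-Anosov suspension are not commensurable, so there are only finitely many of these orbits. Applying the same argument with the roles exchanged, each $c_j$ is commensurable with one of them.

This holds for both adjacent flows. Finally, $\nu$ is positive on these orbits for the flow on one side of $z$ and negative for the flow on the other, so the orientations are opposite.
\end{proof}

\section{An example}\label{ex}

\begin{example}
Let $X$ be the exterior of the standard Seifert surface of the $(2,2,2)$ pretzel link, whose three foliation cones are computed in~\cite[Section~7]{CC}. In the basis $\alpha_1,\alpha_2$ of $H_1(X)$ used there, the cones are the normal cones of the triangle $P(X)$ with vertices $0,-\alpha_1,-\alpha_2$. All three vertices are marked. Each edge is represented by a solid torus with four longitudinal sutures.

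Take $\nu=(1,0)$. The line $\R\nu$ contains a whole ray of nonfoliated classes, namely those exposing the edge $[0,-\alpha_2]$. Each translate $(0,c)+\R\nu$ with $c\ne0$ is foliated except at a single wall point. For $c>0$, this point exposes $[0,-\alpha_1]$. For $c<0$, it exposes $[-\alpha_1,-\alpha_2]$. Both edges have the full length of the triangle. Thus a nontrivial decomposition need not lower the width, which is why the proof of Theorem~\ref{resolved} needs a second complexity.
\end{example}

\begin{rem}
The triangle also shows the obstacle to treating two-parameter families. In an abelian cover of degree $d$, its projected polytope is enlarged by the factor $d$, and the lattice is replaced by a sublattice of index $d$. For a segment these two effects cancel, which is the invariance of the width. For a polygon, the area relative to the lattice is multiplied by $d$. We do not know whether Theorem~\ref{main} holds for affine planes.
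\end{rem}

\end{document}
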